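\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cs}{\mathrm{cs}}
\newcommand{\ck}{\mathrm{ck}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\w}{\omega}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\Y}{\mathcal Y}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}

\title{Rectifiable $p$-spaces are paracompact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a rectifiable space containing a non-empty compact set of countable character admits a perfect map onto a metrizable space. Consequently, every rectifiable $p$-space is paracompact and is a $D$-space. This solves two problems posed by Arhangel'ski\u\i\ and Choban in 2010. More generally, we show that a rectifiable $k$-space of countable $\ck$-type (for example, a rectifiable direct limit of an increasing sequence of $p$-spaces) is a paracompact $p$-space or a topological sum of $k_\w$-spaces.
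\end{abstract}
\maketitle

\section{Introduction and Main Results}

The purpose of this paper is to carry over to rectifiable spaces a classical theorem of Pasynkov \cite{Pas} (see also \cite[\S4.3]{AT}). It says that a topological group which contains a non-empty compact set of countable character is a paracompact $p$-space.

A topological space $X$ is called {\em rectifiable} if for some point $e\in X$ there is a homeomorphism of $X\times X$ which preserves the first coordinate and sends each pair $(x,e)$ to $(x,x)$. Topological groups, topological loops and topological gyrogroups are rectifiable. Gul'ko \cite{Gul} proved that rectifiable $T_0$-spaces are regular, and that the first countable ones are metrizable. Throughout the paper, ``space'' means ``regular $T_1$-space''.

A subset of a space $X$ has {\em countable character} if it has a countable base of neighborhoods in $X$. A space $X$ is
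\begin{itemize}
\item {\em feathered} if it contains a non-empty compact set of countable character;
\item of {\em pointwise countable type} if it is covered by such sets;
\item a {\em $p$-space} if it is Tychonoff and there are families $\U_n$, $n\in\w$, of open subsets of $\beta X$, each covering $X$, such that $\bigcap_{n\in\w}\mathrm{St}(x,\U_n)\subset X$ for all $x\in X$;
\item a {\em $D$-space} if for every assignment of neighborhoods $(O_x)_{x\in X}$ there is a closed discrete set $D\subset X$ with $X=\bigcup_{x\in D}O_x$;
\item a {\em $k$-space} (resp.\ a {\em $k_\w$-space}) if it has a cover (resp.\ a countable cover) $\K$ by compact sets such that a set $U\subset X$ is open whenever $U\cap K$ is open in $K$ for all $K\in\K$.
\end{itemize}
Metrizable spaces and \v Cech-complete spaces are $p$-spaces. Every $p$-space is of pointwise countable type, and every space of pointwise countable type is a $k$-space. The paracompact $p$-spaces are exactly the spaces admitting a perfect map onto a metrizable space. These facts are due to Arhangel'ski\u\i\ \cite{Ar65}.

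The following questions were raised by Arhangel'ski\u\i\ and Choban \cite[Problems 5.9 and 5.11]{AC} and repeated in \cite{LS}, \cite{LZZ} and \cite{BL}.

\begin{problem}\label{prob}
Is every rectifiable $p$-space paracompact? Is it a $D$-space?
\end{problem}

Several special cases are known. Peng and Guo \cite{PG} treated rectifiable $p$-spaces of countable Souslin number. Lin, Zhang and Zhang \cite{LZZ} proved that locally $\sigma$-compact (in particular, locally compact) rectifiable spaces are paracompact. Bao and Lin \cite{BL} obtained an affirmative answer for strongly topological gyrogroups. For arbitrary feathered topological gyrogroups both questions were asked again in \cite[\S4]{BZX}. Our main result solves Problem~\ref{prob} in full. It is a consequence of Theorems~\ref{t:lop} and \ref{t:perfect}.

\begin{theorem}\label{main}
Every feathered rectifiable space admits a perfect map onto a metrizable space, and hence is a paracompact $p$-space.
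\end{theorem}

Note that complete regularity is a part of the conclusion and is not assumed. Since paracompact $p$-spaces are $D$-spaces \cite{BW}, we obtain

\begin{corollary}
Every rectifiable $p$-space is a paracompact $D$-space. The same is true of every feathered topological loop and every feathered topological gyrogroup.
\end{corollary}

Our second result unites Theorem~\ref{main} with a theorem of Banakh and Repov\v s \cite{BR}. They showed that a sequential rectifiable space of countable $\cs^*$-character which is not metrizable must be a topological sum of submetrizable $k_\w$-spaces. For groups this goes back to Banakh \cite{Ban} and Banakh and Zdomskyy \cite{BZ}. To state the common generalization we need a countability condition in which convergence to points is replaced by convergence to compact sets.

A decreasing sequence $(A_n)_{n\in\w}$ of non-empty subsets of a space $X$ {\em converges} to a set $K\subset X$ if every neighborhood of $K$ contains some $A_n$. Slightly relaxing the terminology of Michael \cite{Mi}, we call $(A_n)$ a {\em $k$-sequence} if it converges to some compact set. Given a compact set $C\subset X$ and a point $x\in C$, we call a set $B\subset X$ a {\em barrier for $C$ at $x$} if $B\cap C$ is a neighborhood of $x$ in $C$.

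\begin{definition}\label{d:type}
A space $X$ has {\em countable $\ck$-type} if for every $x\in X$ there is a countable family $\N$ of subsets of $X$ with the following property: for every compact set $C\ni x$ the family $\N$ contains a $k$-sequence of barriers for $C$ at $x$.
\end{definition}

\begin{theorem}\label{main2}
For a rectifiable space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is a $k$-space of countable $\ck$-type;
\item $X$ is a paracompact $p$-space or a topological sum of $k_\w$-spaces.
\end{enumerate}
In particular, each rectifiable $k$-space of countable $\ck$-type is paracompact.
\end{theorem}

By Proposition~\ref{p:examples}, condition (1) holds for feathered rectifiable spaces. It also holds for sequential rectifiable spaces of countable $\cs^*$-character, because their compact subsets are metrizable \cite[Theorem~6.2]{BR}. The same proposition yields the next corollary, which we have not found in the literature even for topological groups. Groups that are direct limits of sequences of closed metrizable subspaces were described in \cite{Ban}.

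\begin{corollary}\label{c:limits}
Let $X$ be a rectifiable space.
\begin{enumerate}
\item If $X$ is the direct limit of an increasing sequence of subspaces of pointwise countable type, then $X$ is a paracompact $p$-space or a topological sum of $k_\w$-spaces.
\item If $X$ is a quotient image of a Lindel\"of $p$-space, then $X$ is a Lindel\"of $p$-space or a $k_\w$-space.
\end{enumerate}
\end{corollary}

\begin{proof}
Direct limits and quotients of $k$-spaces are $k$-spaces, so Proposition~\ref{p:examples} and Theorem~\ref{main2} apply. In the second case $X$ is Lindel\"of, and a Lindel\"of topological sum of $k_\w$-spaces is a $k_\w$-space.
\end{proof}

For groups and strongly topological gyrogroups, Theorem~\ref{main} is proved by passing to the space of cosets of a compact subgroup or subgyrogroup. Example~\ref{e:cosets} shows that such a coset space need not exist in general. The coset map is also open, and we do not know whether this feature survives.

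\begin{problem}
Does every feathered rectifiable space admit an open perfect map onto a metrizable space?
\end{problem}

Following Banakh and Repov\v s \cite{BR}, we regard a rectifiable space as a topological lop and use only those arguments with products that need no associativity. The paper is organized as follows. Sections~\ref{s:tools} and \ref{s:lops} contain the necessary facts on $k$-sequences and on lops. In Section~\ref{s:para} we prove Theorem~\ref{main} by a transfinite decomposition resembling that of \cite[Theorem~3.4]{BR}. In Sections~\ref{s:fans} and \ref{s:key} we transfer the fan argument and the Key Lemma of \cite{BR} from convergent sequences to arbitrary compact sets. Theorem~\ref{main2} is deduced in Section~\ref{s:structure}.

\section{Some facts on $k$-sequences and barriers}\label{s:tools}

In this section we collect the topological facts used later. An ultrafilter on a space is {\em divergent} if it has no limit point.

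\begin{lemma}\label{l:kseq}
Let $(A_n)_{n\in\w}$ be a decreasing sequence of non-empty sets in a space $X$.
\begin{enumerate}
\item If $(A_n)$ is a $k$-sequence, then the set $K=\bigcap_{n}\overline{A_n}$ is compact and $(\overline{A_n})$ converges to $K$.
\item If $(A_n)$ is a $k$-sequence, then no divergent ultrafilter contains all the sets $A_n$. The converse is true if the sets $A_n$ are closed.
\item If $(A_n)$ converges to a compact set $K$, and $x_t\in A_{n_t}$ where $n_t\to\infty$, then $K\cup\{x_t:t\in\w\}$ is compact and the sequence $(x_t)$ has a cluster point in $K$.
\item If $(A_n)$ and $(B_n)$ are $k$-sequences and $f:X\times X\to X$ is continuous, then $(f(A_n\times B_n))_{n\in\w}$ is a $k$-sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $(A_n)$ converge to a compact set $L$. By regularity, $(\overline{A_n})$ also converges to $L$, so $K$ is a closed subset of $L$. Let $U\supset K$ be open. The compact set $L\setminus U$ misses some $\overline{A_m}$. The neighborhood $U\cup(X\setminus\overline{A_m})$ of $L$ contains $\overline{A_n}$ for some $n\ge m$, and then $\overline{A_n}\subset U$.

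2. If $\uu$ is a divergent ultrafilter, then every point, and hence every compact set, has a neighborhood which does not belong to $\uu$. This gives the first assertion. Conversely, assume that the sets $A_n$ are closed and that every ultrafilter containing them converges. Then $K=\bigcap_nA_n$ is compact. If an open set $U\supset K$ contained no $A_n$, then an ultrafilter containing all the sets $A_n\setminus U$ would converge to a point of $K\setminus U=\emptyset$.

3. This holds because each neighborhood of $K$ contains $x_t$ for all but finitely many $t$.

4. If $(A_n)$ and $(B_n)$ converge to compact sets $K$ and $L$, then $(f(A_n\times B_n))$ converges to $f(K\times L)$ by the Wallace Theorem \cite[3.2.10]{En}.
\end{proof}

A set $B\subset X$ is called a {\em $k$-barrier at $x$} if it is a barrier at $x$ for every compact set containing $x$. The $k$-barriers at $x$ form a filter which contains all neighborhoods of $x$. A subset of a $k$-space is open if and only if it is a $k$-barrier at each of its points.

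Every non-empty countable family of sets that is closed under finite intersections contains a {\em basic sequence}, that is, a decreasing sequence such that each member of the family contains one of its terms.

Recall from \cite{BZ} that $X$ has {\em countable $\cs^*$-character} if for every $x\in X$ there is a countable family $\N$ of sets containing $x$ with the following property: for every neighborhood $U$ of $x$ and every sequence converging to $x$, some $N\in\N$ lies in $U$ and contains infinitely many terms of the sequence.

\begin{proposition}\label{p:examples}
A space $X$ has countable $\ck$-type in each of the following cases:
\begin{enumerate}
\item $X$ is the direct limit of an increasing sequence $(X_i)_{i\in\w}$ of subspaces of pointwise countable type;
\item $X$ is a quotient image of a Lindel\"of $p$-space;
\item $X$ has countable $\cs^*$-character and its compact subspaces are first countable.
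\end{enumerate}
\end{proposition}

\begin{proof}
Fix a point $x\in X$.

1. For every $i$ with $x\in X_i$ choose a compact set $K_i\ni x$ having a decreasing neighborhood base $(N_{i,n})_{n\in\w}$ in $X_i$. This base is a $k$-sequence in $X$. Every compact subset of the direct limit lies in some $X_i$, so the sets $N_{i,n}$ form the required family.

2. Let $f:Z\to X$ be a quotient map and let $g:Z\to M$ be a perfect map onto a separable metrizable space. Fix a countable base $\mathcal B\ni M$ of $M$ that is closed under finite unions. For $B\in\mathcal B$ put $F_B=\overline{f(g^{-1}(B))}$, and let $\N$ consist of all finite intersections of these sets. Given a compact set $C\ni x$, we show that a basic sequence of $\{N\in\N:C\subset N\}$ is a $k$-sequence.

If it is not, then by Lemma~\ref{l:kseq}(2) some divergent ultrafilter $\uu$ contains all the sets $F_B\supset C$. For each $m\in M$ the compact set $f(g^{-1}(m))$ has a closed neighborhood which does not belong to $\uu$. Since $g$ is a closed map, $m$ lies in a set $B\in\mathcal B$ with $F_B\notin\uu$. Hence $M$ has an increasing cover $(B_j)_{j\in\w}$ by members of $\mathcal B$ with $F_{B_j}\notin\uu$. Choose points $x_j\in C\setminus F_{B_j}$. The set $D=\{x_j:j\in\w\}$ is infinite and has finite intersection with every $F_{B_j}$. For each $D'\subset D$ the set $f^{-1}(D')$ has relatively closed trace on every member of the open cover $\{g^{-1}(B_j)\}_{j\in\w}$ of $Z$. So $f^{-1}(D')$ and $D'$ are closed. Thus $D$ is an infinite closed discrete subset of $C$, which is impossible.

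3. Take a family $\N\ni X$ as in the definition of countable $\cs^*$-character, closed under finite unions and intersections. Let $C\ni x$ be compact, let $U$ be a neighborhood of $x$, and let $N_0,N_1,\dots$ list the members of $\N$ contained in $U$. Some union $N_0\cup\dots\cup N_j$ is a barrier for $C$ at $x$. Indeed, otherwise there would be points $x_j\in C\setminus(N_0\cup\dots\cup N_j)$ converging to $x$, contrary to the choice of $\N$. Therefore a basic sequence of the family of those members of $\N$ that are barriers for $C$ at $x$ converges to $\{x\}$.
\end{proof}

\section{Symmetric balls in topological lops}\label{s:lops}

Following \cite{BR}, by a {\em topological lop} we mean a space $X$ with a point $e$ and two continuous binary operations $(x,y)\mapsto xy$ and $(x,y)\mapsto x^{-1}y$ such that
$$xe=x=ex\quad\mbox{and}\quad x(x^{-1}y)=y=x^{-1}(xy)\quad\mbox{for all }x,y\in X.$$
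Here $x^{-1}y$ is a single symbol for the left division. It follows that $x^{-1}x=e$, $e^{-1}x=x$, and that each left shift $y\mapsto xy$ is a homeomorphism. For $A,B\subset X$ we write $AB=\{ab:a\in A,\ b\in B\}$ and $A^{-1}B=\{a^{-1}b:a\in A,\ b\in B\}$. A non-empty set $H$ with $HH\cup H^{-1}H\subset H$ is a {\em sublop}.

\begin{theorem}[{\cite[Theorem 3.2]{BR}}]\label{t:lop}
A space is rectifiable if and only if it is homeomorphic to a topological lop.
\end{theorem}

In a lop the quotient $x^{-1}y$ does not determine $y^{-1}x$, so we have to control both. For a set $B\ni e$ and a point $x$ we define the {\em symmetric ball}
$$B[x]=\{y\in X:x^{-1}y\in B\mbox{ and }y^{-1}x\in B\}.$$
For $A\subset X$ put $B[A]=\bigcup_{x\in A}B[x]$. Define the iterated balls by $B^0[x]=\{x\}$ and $B^{k+1}[x]=B[B^k[x]]$. The following properties are immediate:
\begin{itemize}
\item $x\in B[x]\subset xB$;
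\item $y\in B^k[x]$ if and only if $x\in B^k[y]$;
\item if $B$ is open (resp.\ closed), then so is $B[x]$;
\item if $y\notin B$, then $e\notin B[y]$.
\end{itemize}

\begin{lemma}\label{l:balls}
Let $X$ be a topological lop and let $K\ni e$ be a compact set with a decreasing base $(V_n)_{n\in\w}$ of open neighborhoods. Then
\begin{enumerate}
\item $(V_n^k[x])_{n\in\w}$ is a $k$-sequence for all $x\in X$ and $k\in\w$;
\item for every $x\in X$ the set $K[x]$ is compact and $(V_n[x])_{n\in\w}$ converges to it;
\item for every open set $W\subset X$ the set $\{x\in X:K[x]\subset W\}$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Since $V_n^{k+1}[x]\subset (V_n^k[x])V_n$, this follows by induction on $k$ from Lemma~\ref{l:kseq}(4).

2. By regularity, $K=\bigcap_n\overline{V_n}$. Hence
$$K[x]\subset\bigcap_{n}\overline{V_n[x]}\subset\bigcap_n\big(\overline{V_n}\big)[x]=K[x],$$
and we can apply Lemma~\ref{l:kseq}(1).

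3. The complement of this set is the projection to $X$ of the closed set
$$\{(x,z)\in X\times K:(xz)^{-1}x\in K,\ xz\notin W\}.$$
The projection is closed because $K$ is compact.
\end{proof}

\begin{lemma}\label{l:cluster}
Let $C$ be a compact subset of a topological lop, let $(x_t)_{t\in\Omega}$ be points of $C$ indexed by an infinite set $\Omega\subset\w$, and let $N$ be a barrier for $C^{-1}C$ at $e$. Then there is an infinite set $\Omega'\subset\Omega$ such that $x_t\in N[x_s]$ for all $s,t\in\Omega'$.
\end{lemma}

\begin{proof}
Let $x\in C$ be a cluster point of $(x_t)_{t\in\Omega}$. The division $C\times C\to C^{-1}C$ is continuous at $(x,x)$, so $x$ has a neighborhood $O$ in $C$ with $O^{-1}O\subset N$. Put $\Omega'=\{t\in\Omega:x_t\in O\}$.
\end{proof}

\section{The paracompactness of feathered topological lops}\label{s:para}

In this section $X$ is a feathered topological lop. Using a left shift, we fix a compact set $K\ni e$ with a decreasing base $(V_n)_{n\in\w}$ of open neighborhoods.

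In \cite[Theorem~3.4]{BR} a lop is exhausted by an increasing chain of smaller open sublops. The successive differences of the chain are clopen, and this permits an induction on the Lindel\"of number. A feathered lop may have no proper open sublops, so we work with an arbitrary chain of open sets and sort the points $x$ by the moment at which the whole ball $K[x]$ is absorbed. The resulting layers are then split into countably many discrete families, as in Stone's proof \cite{St} of the paracompactness of metric spaces. Related covering arguments were used by Jiang \cite{Ji} for strict $p$-spaces.

\begin{lemma}\label{l:layers}
For every increasing open cover $(W_\alpha)_{\alpha<\kappa}$ of $X$ there are closed sets $C_{\alpha,n}\subset W_\alpha$, where $\alpha<\kappa$ and $n\in\w$, which cover $X$ and are such that the family $(C_{\alpha,n})_{\alpha<\kappa}$ is discrete for every $n$.
\end{lemma}

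\begin{proof}
Since the balls $K[x]$ are compact, the ordinal
$$\rho(x)=\min\{\alpha<\kappa:K[x]\subset W_\alpha\}$$
is defined for every $x\in X$. By Lemma~\ref{l:balls}(3), the sets $\{x:\rho(x)\le\alpha\}$ are open. Put
$$C_{\alpha,n}=\{x\in X:\rho(x)=\alpha\mbox{ and }V_n[x]\subset W_\alpha\}.$$
Clearly $C_{\alpha,n}\subset W_\alpha$, and these sets cover $X$ by Lemma~\ref{l:balls}(2). The set $C_{\alpha,n}$ is closed, being the intersection of the closed sets $\{x:\rho(x)\ge\alpha\}$ and
$$\{x:V_n[x]\subset W_\alpha\}=X\setminus V_n[X\setminus W_\alpha].$$

To check discreteness, fix $n\in\w$ and $z\in X$, and let $\gamma=\rho(z)$. The non-empty compact set $K[z]$ lies in no member of the chain $(W_\alpha)_{\alpha<\gamma}$, so there is a point
$$z'\in K[z]\setminus\bigcup_{\alpha<\gamma}W_\alpha.$$
By symmetry $z\in K[z']\subset V_n[z']$, and therefore
$$O=V_n[z']\cap\{x:\rho(x)\le\gamma\}$$
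is a neighborhood of $z$. Suppose that $x\in O\cap C_{\alpha,n}$. Then $\alpha=\rho(x)\le\gamma$. On the other hand, $z'\in V_n[x]\subset W_\alpha$, which gives $\alpha\ge\gamma$. So $O$ misses every $C_{\alpha,n}$ with $\alpha\ne\gamma$.
\end{proof}

\begin{lemma}\label{l:induction}
Let $\U$ be a family of open subsets of $X$ covering a closed set $F$. Then $F$ is the union of a $\sigma$-discrete family of closed sets, each of which is covered by finitely many members of $\U$.
\end{lemma}

\begin{proof}
We use induction on the cardinal $\kappa=|\U|$, for all closed sets $F$ at once. For finite $\kappa$ there is nothing to prove. If $\kappa$ is infinite, write $\U=\{U_\alpha\}_{\alpha<\kappa}$ and apply Lemma~\ref{l:layers} to the sets
$$W_\alpha=(X\setminus F)\cup\bigcup_{\beta\le\alpha}U_\beta.$$
The closed set $F\cap C_{\alpha,n}$ is covered by the family $\{U_\beta\}_{\beta\le\alpha}$ of cardinality less than $\kappa$. By the inductive assumption, it is the union of a family $\bigcup_{m\in\w}\F_{\alpha,n,m}$, where each $\F_{\alpha,n,m}$ is a discrete family of closed sets of the required kind. Since $(C_{\alpha,n})_{\alpha<\kappa}$ is discrete, so is $\bigcup_{\alpha<\kappa}\F_{\alpha,n,m}$ for all $n,m\in\w$. Together these countably many families cover $F$.
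\end{proof}

Next we expand discrete families to open ones. Iterated stars were used for a similar purpose by Ishii \cite{Is} in his study of $wM$-spaces.

\begin{lemma}\label{l:expand}
For every discrete family $\F$ in $X$ there are open sets $O_{F,m}$, where $F\in\F$ and $m\in\w$, such that $F\subset\bigcup_mO_{F,m}$ for every $F$ and the family $(O_{F,m})_{F\in\F}$ is locally finite for every $m$.
\end{lemma}

\begin{proof}
Let $X_m$ be the set of points $x\in X$ for which $V_m^4[x]$ meets only finitely many members of $\F$. Every compact set has a neighborhood meeting only finitely many members of $\F$, so $X=\bigcup_mX_m$ by Lemma~\ref{l:balls}(1). Hence the open sets $O_{F,m}=V_m[F\cap X_m]$, $m\in\w$, cover $F$.

Fix $m\in\w$ and $z\in X$. The neighborhood $V_m[z]$ of $z$ meets $O_{F,m}$ only if $F\cap X_m\cap V_m^2[z]\ne\emptyset$. If $X_m\cap V_m^2[z]$ is empty, this never happens. If it contains a point $x$, then $V_m^2[z]\subset V_m^4[x]$, and so this happens for only finitely many $F\in\F$.
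\end{proof}

\begin{theorem}\label{t:perfect}
Every feathered topological lop $X$ is paracompact and admits a perfect map onto a metrizable space.
\end{theorem}

\begin{proof}
Let $\U$ be an open cover of $X$. By Lemma~\ref{l:induction}, there is a cover $\bigcup_{n\in\w}\F_n$ of $X$ such that each family $\F_n$ is discrete and each $F\in\F_n$ is covered by a finite family $\U_F\subset\U$. Let $O^n_{F,m}$ be the open sets given by Lemma~\ref{l:expand} for $\F_n$. For all $n,m\in\w$ the family
$$\{U\cap O^n_{F,m}:F\in\F_n,\ U\in\U_F\}$$
is locally finite, and the union of these families is an open cover refining $\U$. Thus every open cover of the regular space $X$ has a $\sigma$-locally finite open refinement. By Michael's Theorem \cite[5.1.11]{En}, $X$ is paracompact.

For every $n\in\w$ choose a locally finite partition of unity $(\lambda_{n,i})_{i\in I_n}$ subordinated to the cover $\{V_n[z]:z\in X\}$. Consider the continuous pseudometrics
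$$d_n(x,y)=\sum_{i\in I_n}|\lambda_{n,i}(x)-\lambda_{n,i}(y)|\le 2\quad\mbox{and}\quad d=\sum_{n\in\w}2^{-n}d_n.$$
Let $f:X\to M$ be the natural map onto the metric space associated with $d$. If $d(x,y)<2^{-n}$, then $d_n(x,y)<1$. In this case some $\lambda_{n,i}$ is positive at both $x$ and $y$, whence $y\in V_n^2[x]$. By Lemma~\ref{l:balls}(1), for every $x\in X$ the sets $\{y:d(x,y)<2^{-n}\}$, $n\in\w$, form a $k$-sequence. The intersection of their closures is the fiber $f^{-1}(f(x))$. By Lemma~\ref{l:kseq}(1), this fiber is compact and each of its neighborhoods contains the preimage of a ball centered at $f(x)$. This means that $f$ is perfect.
\end{proof}

The following example shows that the fibers of $f$ cannot always be chosen to be the cosets of one compact set.

\begin{example}\label{e:cosets}
{\em There is a \v Cech-complete topological lop $Z$ having no compact $G_\delta$-set $H\ni e$ for which the sets $zH$, $z\in Z$, form a partition of $Z$.}

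Consider the abelian group $G=(\mathbb Z/2\mathbb Z)^{\w_1}\times\mathbb Z^\w$. Let $\Gamma$ be the group of all homeomorphisms of $G$ fixing $0$, with the discrete topology. The space $Z=\Gamma\times G$ is a \v Cech-complete topological lop with unit $(\id,0)$ under the multiplication
$$(g,x)(h,y)=\big(g\circ h,\ g^{-1}(g(x)+g(y))\big).$$
Suppose that such a set $H$ exists, and let $H_0=\{y\in G:(\id,y)\in H\}$. Being a non-empty compact $G_\delta$-set in $G$, the set $H_0$ is infinite and differs from $G$. For $g\in\Gamma$ and $a\in H_0$ the sets $(g,a)H$ and $(g,0)H$ have the common point $(g,a)$ and hence coincide. It follows that
$$g^{-1}(g(a)+g(b))\in H_0\quad\mbox{for all }a,b\in H_0\mbox{ and }g\in\Gamma.$$
Choose $a,b\in H_0\setminus\{0\}$ with $a+b\ne0$, and a point $c\in G\setminus H_0$. Taking $g=\id$, we see that $a+b\in H_0$. Now let $g$ interchange small clopen neighborhoods of $a+b$ and $c$ by translations, so that $g(c)=a+b$, and fix all other points, among them $0$, $a$ and $b$. Then $c=g^{-1}(g(a)+g(b))\in H_0$, a contradiction.
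\end{example}

\section{Fans in topological lops of countable $\ck$-type}\label{s:fans}

A sequential topological group cannot contain closed copies of both the metric fan and the Fr\'echet-Urysohn fan \cite{Ban}, \cite{BZ}, and the same is true of sequential topological lops of countable $\cs^*$-character \cite[\S4]{BR}. The proofs multiply the two fans to obtain a sequentially closed set which is not closed. In this section we prove a counterpart for $k$-spaces. The metric fan is replaced by a $k$-sequence of closed non-compact sets. The convergent sequences of the other fan are replaced by the finite sets given by the following lemma.

\begin{lemma}\label{l:finite}
Let $B\ni e$ be a closed subset of a topological lop $X$ which is not a $k$-barrier at $e$. Then there are families $\Y_k$, $k\in\w$, of finite subsets of $X\setminus B$ such that every neighborhood $V$ of $e$
\begin{enumerate}
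\item contains a member of $\Y_k$ for every $k$;
\item meets all members of $\Y_k$ for all sufficiently large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a compact set $C\ni e$ with $e\in\overline{C\setminus B}$. Call a set $T\subset C$ {\em separated} if $y'\notin B[y]$ for any distinct $y,y'\in T$. Put
$$\Y_k=\{(T^{-1}T)\setminus B:T\subset C\mbox{ is separated and }|T|=k\}.$$

1. Choose an open set $O\ni e$ with $O^{-1}O\subset V$. If $y_1,\dots,y_i\notin B$, then $O\setminus\bigcup_{j\le i}B[y_j]$ is a neighborhood of $e$ and hence contains a point $y_{i+1}\in C\setminus B$. In this way we obtain separated subsets of $O$ of any finite size.

2. Cover $C$ by finitely many open sets $O_1,\dots,O_r$ with $O_i^{-1}O_i\subset V$. A separated set $T$ of size $k>r$ has two distinct points $y,y'$ in the same $O_i$. Both $y^{-1}y'$ and $(y')^{-1}y$ belong to $V$, and at least one of them does not belong to $B$.
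\end{proof}

\begin{theorem}\label{t:fans}
Let a topological lop $X$ be a $k$-space of countable $\ck$-type. If $X$ contains a $k$-sequence $(M_n)_{n\in\w}$ of closed non-compact sets, then $X$ contains a $k$-sequence of $k$-barriers at $e$.
\end{theorem}

\begin{proof}
Fix a family $\N=\{N_j\}_{j\in\w}$ as in Definition~\ref{d:type} for the point $e$. By Lemma~\ref{l:kseq}(1), we can assume that its members are closed. We can also assume that they contain $e$, that $X\in\N$, and that $\N$ is closed under finite unions and intersections.

Suppose that the conclusion fails. Apply Lemma~\ref{l:kseq}(2) to a basic sequence of the family of those members of $\N$ that are $k$-barriers at $e$. We obtain a divergent ultrafilter $\uu$ containing all such members. By the same lemma and the choice of $\N$, every compact set containing $e$ has a barrier at $e$ in the family $\N\setminus\uu$. This family is countable and closed under finite unions. Hence it contains an increasing sequence $(B_n)_{n\in\w}$ such that
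\begin{itemize}
\item[$(*)$] no $B_n$ is a $k$-barrier at $e$, but for every compact set $C\ni e$ some $B_n$ is a barrier for $C$ at $e$.
\end{itemize}
For every $n\in\w$ let $(\Y_{n,k})_{k\in\w}$ be the families given by Lemma~\ref{l:finite} for $B_n$. Since $M_n$ is closed and not compact, it belongs to a divergent ultrafilter $\vv_n$ on $X$. By Lemma~\ref{l:kseq}(1), the sequence $(M_n)$ converges to the compact set $M=\bigcap_nM_n$.

Fix a sequence $(n_t)_{t\in\w}$ which takes every value in $\w$ infinitely often. By induction we choose points $d_t\in M_{n_t}$ and sets $Y_t\in\Y_{n_t,t}$ so that, with $A_t=d_tY_t$, the following conditions hold for all $s<t$ and $j\le t$:
\begin{itemize}
\item[(a)] if $a\in A_s$ and $aN_j\notin\vv_{n_t}$, then $A_t\cap aN_j=\emptyset$;
\item[(b)] if $y\in Y_s\setminus N_j$, then $Y_t\cap N_j[y]=\emptyset$.
\end{itemize}
At step $t$, let $P$ be the union of the finitely many closed sets $aN_j$ to be avoided in (a), and let $Q$ be the union of the finitely many closed sets $N_j[y]$ to be avoided in (b). Then $P\notin\vv_{n_t}$ and $e\notin Q$. Choose $d_t\in M_{n_t}\setminus P$. The set $\{y\in X\setminus Q:d_ty\notin P\}$ is a neighborhood of $e$, so it contains a member $Y_t$ of $\Y_{n_t,t}$. This completes the inductive step.

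\begin{claim}\label{cl:finite}
Every compact set $C\subset X$ meets $A_t$ for only finitely many $t$.
\end{claim}

\begin{proof}
Suppose that for all $t$ in an infinite set $\Omega$ there are points $y_t\in Y_t$ with $a_t=d_ty_t\in C$. After shrinking $\Omega$, we can assume that $(n_t)_{t\in\Omega}$ is constant or tends to infinity.

First let $n_t=n$ for all $t\in\Omega$. The family $\N$ contains a $k$-sequence $(E_i)$ of barriers for $C^{-1}C$ at $e$. By Lemma~\ref{l:kseq}(4), $(CE_i)$ is a $k$-sequence, so $CE_i\notin\vv_n$ for some $i$. Write $E_i=N_j$. Lemma~\ref{l:cluster} gives $s<t$ in $\Omega$ with $t\ge j$ and $a_t\in N_j[a_s]\subset a_sN_j$. The set $a_sN_j\subset CN_j$ does not belong to $\vv_n$, and this contradicts (a).

Now let $n_t\to\infty$. By Lemma~\ref{l:kseq}(3), the set $D=M\cup\{d_t:t\in\Omega\}$ is compact. The points $y_t=d_t^{-1}a_t$, $t\in\Omega$, lie in the compact set $L=D^{-1}C$. By $(*)$, some $B_n$ is a barrier for $L^{-1}L$ at $e$. Write $B_n=N_j$. Lemma~\ref{l:cluster} gives $s<t$ in $\Omega$ with $n_s\ge n$, $t\ge j$ and $y_t\in N_j[y_s]$. But $y_s\notin B_{n_s}\supset N_j$, and this contradicts (b).
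\end{proof}

By Claim~\ref{cl:finite}, for some $t_0$ the set $A=\bigcup_{t\ge t_0}A_t$ is disjoint from $M$. It has finite intersection with every compact set and is therefore closed in the $k$-space $X$. Since $Me=M$, the Wallace Theorem gives neighborhoods $W$ of $M$ and $V$ of $e$ with $WV\cap A=\emptyset$. Choose $n$ with $M_n\subset W$. By Lemma~\ref{l:finite}(2), there is $t\ge t_0$ such that $n_t=n$ and $Y_t\cap V\ne\emptyset$. Then $A_t=d_tY_t$ meets $WV$. This contradiction proves the theorem.
\end{proof}

\section{The Key Lemma on $k$-barriers}\label{s:key}

In this section we pass from $k$-barriers to neighborhoods. As in \cite[Key Lemma~5.1]{BR}, the tool is a product $S_1(S_2(\cdots S_k))$ bracketed from the right, which is built from left shifts alone.

\begin{keylemma}\label{l:key}
Let a topological lop $X$ be a $k$-space. If $X$ contains a $k$-sequence $(B_n)_{n\in\w}$ of $k$-barriers at $e$, then $X$ is feathered.
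\end{keylemma}

\begin{proof}
We start with the following observation.

\begin{claim}\label{cl:absorb}
For every $k$-barrier $B$ at $e$ and every $k$-sequence $(E_m)$ there are a number $m$ and a neighborhood $U$ of $e$ such that $E_m\cap U\subset BB$.
\end{claim}

\begin{proof}
Let $(E_m)$ converge to a compact set $L$. We can assume that $e\in L$. Choose a closed neighborhood $U$ of $e$ with $U\cap L\subset B$, and suppose that for every $m$ there is a point $x_m\in(E_m\cap U)\setminus BB$. By Lemma~\ref{l:kseq}(3), the set $C=L\cup\{x_m:m\in\w\}$ is compact and $(x_m)$ has a cluster point $z\in L\cap U\subset B$. The set $zB\subset BB$ is a $k$-barrier at $z$. So it contains a neighborhood of $z$ in $C$, and hence some $x_m$. This is a contradiction.
\end{proof}

The sets $P_n=B_nB_n\supset B_n$ are $k$-barriers at $e$. By Lemma~\ref{l:kseq}(4), both $(P_n)$ and $(P_nP_n)$ are $k$-sequences. We fix $n$ and show that $P_n$ is a neighborhood of $e$.

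By induction we construct numbers $m_i$ and neighborhoods $U_i$ of $e$ such that the $k$-barriers $S_i=P_{m_i}\cap U_i$ satisfy
$$S_0=P_n\quad\mbox{and}\quad S_{i+1}S_{i+1}\subset S_i\quad\mbox{for all }i\in\w.$$
Put $m_0=n$ and $U_0=X$. Given $m_i$ and $U_i$, use Claim~\ref{cl:absorb} with $B=B_{m_i}$ to find a number $m_{i+1}$ and a neighborhood $U$ of $e$ such that $(P_{m_{i+1}}P_{m_{i+1}})\cap U\subset P_{m_i}$. Then choose $U_{i+1}$ with $U_{i+1}U_{i+1}\subset U\cap U_i$.

Consider the set
$$W=\bigcup_{k\ge1}S_1(S_2(\cdots S_k)).$$
For fixed $k$ we have $S_k\subset S_kS_k\subset S_{k-1}$, and downward induction on $i\ge 1$ gives $S_i(S_{i+1}(\cdots S_k))\subset S_{i-1}$. Hence $e\in W\subset S_0=P_n$. Take any point $w=s_1(s_2(\cdots s_k))$ of $W$, where $s_i\in S_i$. The homeomorphism $z\mapsto s_1(s_2(\cdots(s_kz)))$ sends $e$ to $w$ and maps the $k$-barrier $S_{k+1}$ into $W$. Thus $W$ is a $k$-barrier at each of its points, and so it is open in the $k$-space $X$.

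We have shown that $(P_n)$ is a $k$-sequence of neighborhoods of $e$. Choose open sets $V_n$ with $e\in V_n\subset P_n$ and $\overline{V_{n+1}}\subset V_n$. By Lemma~\ref{l:kseq}(1), the set $\bigcap_nV_n=\bigcap_n\overline{V_n}$ is compact and the sets $V_n$ form a base of its neighborhoods.
\end{proof}

\section{The structure of non-feathered topological lops of countable $\ck$-type}\label{s:structure}

In this section we prove an algebraic form of Theorem~\ref{main2} and then deduce the theorem itself. The construction of the sublop follows the last step of \cite[Theorem~7.1]{BR}.

\begin{theorem}\label{t:sublop}
Let a topological lop $X$ be a $k$-space of countable $\ck$-type. If $X$ is not feathered, then it contains an open sublop which is a $k_\w$-space.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:fans} and Key Lemma~\ref{l:key}, every $k$-sequence of closed subsets of $X$ has a compact term. Take a countable family $\N$ of closed sets as in Definition~\ref{d:type} for the point $e$. Then every compact set containing $e$ has a compact barrier at $e$ which belongs to $\N$.

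Let $\K$ be the smallest family which contains the compact members of $\N$ and, together with any sets $A$ and $B$, contains $AB$ and $A^{-1}B$. It is a countable family of compact sets, and $H=\bigcup\K$ is a sublop.

Let $U\subset H$ be a set such that $U\cap K$ is open in $K$ for every $K\in\K$. We claim that $U$ is open in $X$. Take a point $u\in U$ and a compact set $C\subset X$ containing $u$. Choose $K_1,K_2\in\K$ such that $u\in K_1$ and $K_2$ is a barrier for $u^{-1}C$ at $e$. The set $K=K_1K_2\in\K$ contains $uK_2$ and so is a barrier for $C$ at $u$. Since $U\cap K$ is a neighborhood of $u$ in $K$, the set $U$ is also a barrier for $C$ at $u$. Thus $U$ is a $k$-barrier at each of its points, and the claim follows.

The claim shows that $H$ is open (take $U=H$) and that the cover $\K$ determines its topology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
$(1)\Rightarrow(2)$ By Theorem~\ref{t:lop}, we can assume that $X$ is a topological lop. If $X$ is feathered, then it is a paracompact $p$-space by Theorem~\ref{t:perfect}. Otherwise Theorem~\ref{t:sublop} gives an open sublop $H$ which is a $k_\w$-space. We now use the $\sigma$-compact version of \cite[Theorem~3.4]{BR} proved in \cite[Theorem~2.9]{LZZ}: {\em if $H$ is an open $\sigma$-compact sublop of a topological lop $X$, then the cover $\{xH:x\in X\}$ has a disjoint open refinement.} Each member of this refinement is a clopen subset of a copy $xH$ of $H$ and hence is a $k_\w$-space.

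$(2)\Rightarrow(1)$ Spaces of both kinds are $k$-spaces. A $p$-space is of pointwise countable type, and a topological sum of $k_\w$-spaces is the direct limit of an increasing sequence of locally compact subspaces. In both cases Proposition~\ref{p:examples}(1) applies.

Finally, regular $k_\w$-spaces are Lindel\"of and hence paracompact, so the spaces in (2) are paracompact.
\end{proof}

\end{document}
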